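# A short proof of sharp decay and the scattering dichotomy for the two-dimensional Klein–Gordon–Zakharov system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Guo and Li proved that small localized solutions of the two-dimensional Klein–Gordon–Zakharov system are global and decay at the linear rates. They also showed that the Klein–Gordon field has linear or modified scattering according to whether the initial velocity of the wave has mean zero. We give a short self-contained proof, under slightly weaker hypotheses, by a single bootstrap on constant-time slices. It rests on two facts. Every Poincaré vector field removes the long-range tail of a free wave. Sharp Klein–Gordon decay follows from an elementary Sobolev inequality at fixed time.

## 1. Introduction

Let $\Box=\partial_t^2-\Delta$, $P=\Box+1$ and $\Lambda=(1-\Delta)^{1/2}$. Write $r=|x|$ and $\|\cdot\|=\|\cdot\|_{L^2(\mathbb R^2)}$. For $n$ with values in $\mathbb R$ and $E$ with values in $\mathbb R^2$, consider
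$$
\Box n=\Delta|E|^2,\qquad PE=-nE,\qquad (n,n_t,E,E_t)|_{t=0}=(n_0,n_1,E_0,E_1).\tag{1}
$$
Put
$$
\mu=\frac1{2\pi}\int n_1\,dx,\qquad e_0=\|\Lambda E_0\|^2+\|E_1\|^2,\qquad \kappa(j)=3+\min(j,13).
$$

**Theorem.** Let $N\ge13$. There are $\epsilon_0,C>0$ such that, if
$$
\sum_{i=0,1}\Big(\sum_{j\le N+1-i}\|\langle x\rangle^{\kappa(j)}\nabla^jn_i\|+\sum_{j\le N+2-i}\|\langle x\rangle^{13}\nabla^jE_i\|\Big)\le\epsilon\le\epsilon_0,\tag{2}
$$
then (1) has a global solution with the following properties for $t\ge0$.

**(a) Decay and uniform bounds.**
$$
|n|\le C\epsilon\langle t+r\rangle^{-1/2}\langle t-r\rangle^{-1/2},\qquad |E|\le C\epsilon\langle t+r\rangle^{-1},
$$
$$
\|(n_t,\nabla n)\|_{H^N}+\|E\|_{H^{N+2}}+\|E_t\|_{H^{N+1}}\le C\epsilon .
$$

**(b) Linear scattering of $n$.** There is a free wave $n_+$ with
$$
\|n-n_+\|_{H^1}+\|\partial_t(n-n_+)\|_{L^2\cap\dot H^{-1}}\le C\epsilon^2(1+t)^{-3/4}.
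$$

**(c) Dichotomy for $E$.** There is $f_+\in L^2$ with $\big|\|f_+\|^2-e_0\big|\le C\epsilon e_0$ and
$$
\big\|(\partial_t-i\Lambda)E-e^{-it\Lambda-\frac{i\mu}2\log t}f_+\big\|\le C\epsilon^2t^{-1/5}\qquad(t\ge16).
$$
If $\mu=0$, then $E$ scatters linearly in $H^1\times L^2$. If $\mu\ne0$, it has modified scattering, and it does not scatter linearly unless $E\equiv0$.

### Previous results

Dong [5] proved global existence and decay for compactly supported data of divergence form. Duan and Ma [8] generalized this within compactly supported data. Dong and Ma [7] removed the support condition when $n_0,n_1$ are Laplacians of localized functions, and proved linear scattering of $E$ in that case. Cheng [3] studied this and a related system on constant-time slices, and obtained partial scattering results.

The best result is that of Dong, Guo and Li [6], whose two main theorems are (a) and the scattering dichotomy. They assume $N\ge16$, weights $\langle x\rangle^{j+3}$ on $\nabla^jn_i$, and weights $\langle x\rangle^{15}$ on $\nabla^jE_i$. These hypotheses imply (2). Their initial time $t=1$ differs from ours by a translation. We know of no other proof of their result.

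### What is new

The main contribution is the proof, which has three new steps.

1. **Commutators are short range.** The tail $\mu(t^2-r^2)^{-1/2}$ of a free wave is Lorentz invariant, and applying any Poincaré field gives a wave with $\mu=0$ (Lemma 3). The product of a boost of $n$ with $E$, which [6] estimates by $t^{-1}$ in $L^2$, is therefore integrable in time.
2. **Sharp decay at fixed time.** Lemma 2 gives the decay of $E$ from bounded energies when $(t+r)PE$ and its derivatives are merely bounded in $L^2$. Georgiev's estimate [10], used in [3, 7], loses a logarithm in this situation.
3. **The long-range term is a Fourier multiplier.** We show that $nE=\mu t^{-1}\Lambda E$ up to an integrable error (Lemma 5). One integration then gives both cases of (c).

As a result, we need none of the following parts of [6]:

- the separate exterior and interior bootstraps;
- the hyperboloidal foliation and the transfer back to flat slices;
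- the Hardy and conformal estimates;
- the induction on boosts with logarithmic growth;
- the $Z$-norm and space-time resonance analysis;
- the Bessel function asymptotics.

We also obtain the lower bound on $\|f_+\|$, which excludes linear scattering when $\mu\neq0$ and $E\not\equiv0$.

### Borrowed ideas

From [6] we take the treatment of $n$ as a perturbation of the mass, and the correction $n+\frac14\Delta|E|^2$. The splitting $n=\ell+\Delta m$ follows Katayama [11]. The ghost weight is Alinhac's [1], and its use with two levels of energy follows [3, 7].

Inequality (4) below is due to Klainerman [12]. For (5) see [14], and for the null form estimate see [9]. The identity behind (6) belongs to the algebra of Klein–Gordon normal forms [6, 13]. Evaluating a quadratic expression at an extremum of $u$ is Sonine's device for ordinary differential equations. Exchanging $x/t$ for the group velocity is standard in long-range scattering [4].

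All these tools are proved below in the form needed. We quote only textbook facts: semilinear local existence, Sobolev embedding, Poisson's formula, and the dispersive estimate for free waves.

## 2. Vector fields and Klein–Gordon decay

Implicit constants depend only on $N$. We use the weights
$$
\tau=1+t,\qquad w=2+t+r,\qquad q=1+|t-r|,\qquad b=\tau^{-1/2}q^{-1},
$$
and the tail
$$
\psi=(t^2-r^2)^{-1/2}\,\mathbf 1_{\{r\le t-1\}}.
$$
Since $q\le w\le2\tau q$,
$$
\psi+b\lesssim(wq)^{-1/2}\le q^{-1}.\tag{3}
$$

Indices are raised and lowered with $\mathrm{diag}(1,-1,-1)$, and $x^0=t$. The three translations $\partial_\alpha$ and the three Lorentz fields $\Omega_{\alpha\beta}=x_\alpha\partial_\beta-x_\beta\partial_\alpha$ commute with $\Box$.

A *word of type $(p,k)$* is a product $Z$ of at most $p$ of these six fields, at most $k$ of which are Lorentz fields. The empty word is $Z=1$. Set
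$$
|u|_{p,k}=\sum_{Z\text{ of type }(p,k)}|Zu|.
$$
Each commutator $[\partial,\Omega]$ is zero or a translation up to sign, so translations can be moved to either end of a word. Hence $|\partial u|_{p,k}\simeq\sum_Z|\partial Zu|$. If $p\ge k$, we also have $|u|_{p+1,k}\simeq|u|_{p,k}+|\partial u|_{p,k}$.

Define
$$
\rho[u]=|u|^2+|u_t|^2-|\nabla u|^2 .
$$
This quantity is constant when $u$ is a real plane wave solving $Pu=0$.

**Lemma 1.** For smooth $u$,
$$
w|\Box u|_{p,k}\lesssim q|u|_{p+2,k+1},\tag{4}
$$
$$
q|\partial^2u|_{p,k}\lesssim|\partial u|_{p+1,k+1}+w|\Box u|_{p,k},\tag{5}
$$
$$
w|\partial\rho[u]|_{p,k}\lesssim|u|_{p+2,k+1}\big(|u|_{p+2,k+1}+w|Pu|_{p,k}\big).\tag{6}
$$

*Proof.* Expanding the right side verifies the identity
$$
(t^2-r^2)\partial_\alpha\partial_\beta u-x_\alpha x_\beta\Box u=x^\gamma\Omega_{\gamma\alpha}\partial_\beta u+x_\alpha\Omega_{\gamma\beta}\partial^\gamma u .
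$$
Dividing by $t+r$ gives (5) for $p=k=0$. Choosing $\alpha=\beta$ with $|x_\alpha|$ maximal gives (4) for $p=k=0$. For general $(p,k)$, apply these to $Zu$.

For (6) we may take $u$ scalar. Let $Q_{\alpha\beta}(u,v)=\partial_\alpha u\,\partial_\beta v-\partial_\beta u\,\partial_\alpha v$. Then
$$
x_\gamma Q_{\alpha\beta}(u,v)=\Omega_{\gamma\alpha}u\,\partial_\beta v-\Omega_{\gamma\beta}u\,\partial_\alpha v+\partial_\gamma u\,\Omega_{\alpha\beta}v,
$$
so $w|Q_{\alpha\beta}(u,v)|\lesssim|u|_{1,1}|v|_{1,1}$.

The $Q_{\alpha\beta}$ are the components of $du\wedge dv$, and our fields are affine. Hence $ZQ_{\alpha\beta}(u,v)$ is a linear combination of terms $Q_{\alpha'\beta'}(Z_1u,Z_2v)$ with $Z_1,Z_2$ subwords of $Z$. Now apply $Z$ to the identity
$$
\tfrac12\partial_\gamma\rho[u]=\partial_\gamma u\,Pu+Q_{\alpha\gamma}(u,\partial^\alpha u).\qquad\blacksquare
$$

**Lemma 2.** Let $u$ be real, smooth, and compactly supported in $x$. At each time $t\ge0$,
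$$
\|wu\|_{L^\infty}\lesssim\big\||u|_{4,3}\big\|+\big\|w|Pu|_{2,2}\big\|.
$$

*Proof.* Write $\rho=\rho[u]$. The function $\log w$ is $\frac12$-Lipschitz in $x$. At a point where $w|u|$ attains a positive maximum, it follows that $|\nabla u|\le\frac12|u|$, and so $\rho\ge\frac34u^2$ there. Thus
$$
\|wu\|_{L^\infty}^2\le\tfrac43\|w^2\rho\|_{L^\infty}.
$$
By (6) and Cauchy–Schwarz, it suffices to prove
$$
\|w^2\rho\|_{L^\infty}\lesssim\int_{\mathbb R^2}w|\partial\rho|_{2,2}\,dx.\tag{7}
$$

Fix a ray $x=r\theta$, and let $\Gamma$ run over the six fields. The identity $t\partial_r=\theta^a\Omega_{0a}-r\partial_t$ gives
$$
w|\partial_r\rho|\lesssim\sum_\Gamma|\Gamma\rho|+r|\partial\rho|.
$$
Since $w$ increases with $r$, integration from infinity and Fubini's theorem give
$$
\sup_r w^2|\rho|\le\int_0^\infty w^2|\partial_r\rho|\,dr,\qquad
\int_0^\infty w|\Gamma\rho|\,dr\le\int_0^\infty w|\partial_r\Gamma\rho|\,r\,dr .
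$$
Therefore $\sup_rw^2|\rho|\lesssim\int_0^\infty w|\partial\rho|_{1,1}\,r\,dr$ on each ray. The embedding $W^{1,1}(S^1)\subset L^\infty(S^1)$ costs one factor $\Omega_{12}$ and yields (7). $\blacksquare$

## 3. Linear waves

A free wave with data $(\phi_0,\phi_1)$ is given by Poisson's formula
$$
\phi=\partial_tK*\phi_0+K*\phi_1,\qquad K=\tfrac1{2\pi}(t^2-r^2)_+^{-1/2}\ge0 .
$$
For a dyadic frequency projection $\Pi_\lambda$, the dispersive estimate [2, Chapter 8] reads
$$
\|e^{\pm it|\nabla|}\Pi_\lambda g\|_{L^\infty}\lesssim t^{-1/2}\lambda^{3/2}\|\Pi_\lambda g\|_{L^1}.
$$
Since $\sum_\lambda\lambda^{1/2}\min(1,\lambda^{-1})<\infty$, it implies
$$
\|\phi(t)\|_{L^\infty}\lesssim t^{-1/2}\|(\nabla\phi_0,\phi_1)\|_{W^{1,1}}\qquad(t>0).\tag{8}
$$
For $t\le1$, the energy estimate gives $\|\phi(t)\|_{L^\infty}\lesssim\|\phi_0\|_{H^2}+\|\phi_1\|_{H^1}$.

For any function $\phi$, put
$$
D(\phi)=\|\langle x\rangle^2\phi(0)\|+\|\langle x\rangle^3\partial\phi(0)\|_{H^1},\qquad \mu(\phi)=\frac1{2\pi}\int\phi_t(0)\,dx .
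$$
By Cauchy–Schwarz, $D(\phi)$ controls $\|\phi(0)\|_{L^1}+\|\langle x\rangle\partial\phi(0)\|_{W^{1,1}}$.

**Lemma 3.** Let $\phi$ be a free wave with Schwartz data.

(i) We have $|\phi|\lesssim D(\phi)\tau^{-1/2}$ and $|\phi-\mu(\phi)\psi|\lesssim D(\phi)\,b$.

(ii) For every word $Z\ne1$, we have $\mu(Z\phi)=0$.

(iii) If $v$ has zero data and $|\Box v|\le\tau^{1/4}w^{-3}$ on $[0,T]\times\mathbb R^2$, then $|v|\lesssim\tau^{-1/2}$ there.

*Proof.* (i) The first bound follows from the two estimates above. It implies the second when $d:=|t-r|<1$.

Fix $(t,x)$ with $d\ge1$. Split the data by a rescaled cutoff $\chi$ that equals $1$ on $|y|\le d/4$ and is supported in $|y|\le d/2$. For the data $(1-\chi)(\phi_0,\phi_1)$, the norms in the two estimates above are $O(D(\phi)/d)$. This part contributes $O(D(\phi)b)$.

If $r>t$, the other part contributes nothing, by finite propagation speed, and $\psi=0$. If $r<t$, then $|\partial K(t,x-y)|\lesssim t^{-1/2}d^{-3/2}$ for $|y|\le d/2$. By the mean value theorem, the other part contributes
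$$
K(t,x)\int\chi\phi_1\,dy+O\big(D(\phi)t^{-1/2}d^{-3/2}\big).
$$
Removing $\chi$ makes an error of the same size, because $K(t,x)\lesssim(td)^{-1/2}$ and $\int|(1-\chi)\phi_1|\lesssim D(\phi)/d$.

(ii) The initial velocities of $\partial_t\phi$, $\partial_a\phi$, $\Omega_{12}\phi$ and $\Omega_{0a}\phi$ are
$$
\Delta\phi_0,\qquad\partial_a\phi_1,\qquad\Omega_{12}\phi_1,\qquad\partial_a\phi_0+x^a\Delta\phi_0 .
$$
Each has integral zero. Apply this to the leftmost factor of $Z$.

(iii) With $\lambda=1+s$ we have $w(s,y)^{-3}\le\lambda^{-3}\langle y/\lambda\rangle^{-3}$. Apply (8) with $\phi_0=0$ and $\phi_1=\langle y\rangle^{-3}$, and rescale. This gives
$$
K(t-s)*\langle\cdot/\lambda\rangle^{-3}\lesssim\lambda^{3/2}(t-s)^{-1/2}.
$$
Since $K\ge0$, Duhamel's formula yields
$$
|v|\lesssim\int_0^t(t-s)^{-1/2}(1+s)^{-5/4}ds\lesssim\tau^{-1/2}.\qquad\blacksquare
$$

## 4. Proof of (a)

The system is semilinear for $(n,n_t,E,E_t)$ in
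$$
\mathcal X=H^{N+1}\times H^N\times H^{N+2}\times H^{N+1},
$$
because $(\Delta|E|^2,nE)$ is Lipschitz from bounded sets of $\mathcal X$ to $H^N\times H^{N+1}$. So there is a unique local solution, which continues as long as its $\mathcal X$ norm is bounded.

Until §4.3 we take data in $C_c^\infty$. The solution is then smooth and compactly supported in $x$.

### 4.1. The splitting and the data

Let $\ell_i=(1-\Delta)^{-1}n_i$, and define $\ell$ and $m$ by
$$
\Box\ell=0,\qquad\Box m=|E|^2,\qquad(\ell,\ell_t)|_{t=0}=-(m,m_t)|_{t=0}=(\ell_0,\ell_1).
$$
Then $n=\ell+\Delta m$ and $\mu(\ell)=\mu$. Both functions are Schwartz in $x$. This choice makes $\ell$ two derivatives smoother than $n$, so we can estimate it pointwise at every order that occurs.

Put $\tilde m=m+\frac14|E|^2$. Expanding $\Box|E|^2$ gives
$$
2\Box\tilde m=\rho[E]-E\cdot(nE).\tag{9}
$$

Let $\partial^j$ denote space-time derivatives of order $j$. At $t=0$,
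$$
\|\langle x\rangle^{13}\partial^jE\|\lesssim\epsilon\quad(j\le N+2),\qquad
\|\langle x\rangle^{\kappa(j-1)}\partial^j(\ell,m)\|\lesssim\epsilon\quad(j\le N+3).\tag{10}
$$
We check this for each function.

- For $E$, use (1) to eliminate time derivatives, inducting together with $\|\partial^jn\|\lesssim\epsilon$ for $j\le N+1$. Each nonlinear term has a factor $E$ to carry the weight. It follows also that $\|\langle x\rangle^{26}\partial^j|E|^2\|\lesssim\epsilon^2$ for $j\le N+2$.
- For $\ell$, the function $\partial^j\ell(0)$ is a combination of $\nabla^j\ell_0$ and $\nabla^{j-1}\ell_1$. The operators $\nabla^i(1-\Delta)^{-1}$, $i\le2$, are bounded on polynomially weighted $L^2$.
- For $m$, note that $m+\ell$ has zero data. So $\partial^j(m+\ell)(0)$ is a combination of the $\partial^{j-2}|E|^2(0)$.

At $t=0$, a word of type $(p,k)$ is a combination of operators $x^\beta\partial^j$ with $j\le p$ and $|\beta|\le\min(j,k)$. Hence $D(Z\ell)\lesssim\epsilon$ for $Z$ of type $(N+1,13)$, and $D(Z\tilde m)\lesssim\epsilon$ for $Z$ of type $(N,13)$. Lemma 3(i),(ii) gives
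$$
|\ell-\mu\psi|\lesssim\epsilon b,\qquad|Z\ell|\lesssim\epsilon b\quad\text{for all }Z\ne1\text{ of type }(N+1,13).\tag{11}
$$

### 4.2. The bootstrap

Call a word *low* if it has type $(N-6,7)$, and write $|u|_{\rm lo}=|u|_{N-6,7}$.

When a word of type $(N+2,13)$ is split into two complementary subwords, one of them is low. Indeed, suppose the first is not low. If it has at least $N-5$ factors, the second has at most $7\le N-6$. Otherwise it has at least $8$ Lorentz factors, and the second has type $(N-6,5)$.

Define
$$
B(t)=\big\|w|E|_{N-2,9}\big\|_{L^\infty}+\big\|b^{-1}|\Delta m|_{\rm lo}\big\|_{L^\infty}.
$$
This function is continuous, and $B(0)\lesssim\epsilon$ by (10) and Sobolev embedding.

**Proposition 4.** There is $\eta>0$ such that, if $\epsilon\le\eta$ and $B\le\eta$ on $[0,T]$, then $B\lesssim\epsilon$ on $[0,T]$, uniformly in $T$.

*Proof.* Implicit constants do not depend on $\eta$, which we take small.

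**Step 1: products.** By (3), (11) and the hypothesis,
$$
|n|\lesssim\eta q^{-1},\qquad|Zn|\lesssim\eta b\quad\text{for low }Z\ne1 .
$$
Apply (4) to $E=-\Box E-nE$. This gives $|E|_{\rm lo}\lesssim qw^{-1}|E|_{N-4,8}+\eta|E|_{\rm lo}$, and hence
$$
|E|_{\rm lo}\lesssim B\,qw^{-2}\le\eta\, qw^{-2}.\tag{12}
$$
For $p\le N+2$ and $k\le13$, the Leibniz rule and then (5) give
$$
|\Box m|_{p,k}\lesssim\eta qw^{-2}|E|_{p,k},\qquad
q|\Delta m|_{p,k}\lesssim|\partial m|_{p+1,k+1}+|E|_{p,k}.\tag{13}
$$

Let $\mathcal R_{p,k}=\sum_Z|(P+n)ZE|$, summed over words of type $(p,k)$. The expression $(P+n)ZE=nZE-Z(nE)$ is a sum of terms $-(Z_1\ell+Z_1\Delta m)Z_2E$ with $Z_1\ne1$.

We bound $Z_1\ell$ by (11). If $Z_1$ is low, we bound $Z_1\Delta m$ by the hypothesis. Otherwise $Z_2$ is low, and we use (12). For $1\le p\le N+1$ and $k\le13$, this gives
$$
\mathcal R_{p,k}\lesssim\eta b|E|_{p-1,k}+\eta qw^{-2}|\Delta m|_{p,k}.\tag{14}
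$$

**Step 2: the top energy grows slowly.** Let
$$
h=q^{-3/2}+\tau^{-3/2},\qquad a(t,x)=1+\int_t^\infty h(s,x)\,ds.
$$
Then $b\le h$, $q^{-2}\le h$, $1\le a\le7$, and $|\nabla a|\le h=-a_t$.

The density $e[u]=|\partial u|^2+(1+n)|u|^2$ satisfies
$$
\partial_te[u]=2\operatorname{div}(u_t\cdot\nabla u)+n_t|u|^2+2u_t\cdot(P+n)u.\tag{15}
$$
Multiply by $a$ and integrate, using $2|u_t||\nabla u|\le|\partial u|^2$ and $|n_t|\lesssim\eta h$. For $\mathcal E[u]=\int a\,e[u]\,dx$ we obtain
$$
\frac d{dt}\mathcal E[u]+\frac12\int h|u|^2dx\le14\int|u_t|\,|(P+n)u|\,dx.\tag{16}
$$

Set
$$
X=\sum_{Z\text{ of type }(N+1,13)}\mathcal E[ZE]+\sum_{Z\text{ of type }(N+2,13)}\|\partial Zm\|^2 .
$$
Then $X^{1/2}\simeq\big\||E|_{N+2,13}\big\|+\big\||\partial m|_{N+2,13}\big\|$, and $X(0)\lesssim\epsilon^2$ by (10).

By (14), the sum of the right sides of (16), for $u=ZE$, is at most
$$
C\eta\int\big(b|E|_{N,13}+\tau^{-1}|\partial m|_{N+2,13}\big)|E|_{N+2,13}\,dx
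\lesssim\eta\int q^{-2}|E|_{N,13}^2\,dx+\frac{\eta X}\tau .
$$
The last integral is absorbed by the left sides of (16). By the wave energy identity and (13), the second sum in $X$ has derivative $O(\eta X/\tau)$. Thus $X'\le C\eta X/\tau$. For $C\eta\le\frac12$,
$$
\big\||E|_{N+2,13}\big\|+\big\||\partial m|_{N+2,13}\big\|\lesssim\epsilon\tau^{1/4}.\tag{17}
$$

**Step 3: with one Lorentz field fewer, the energy is bounded.** Let $1\le p\le N+1$ and $k\le12$. From $(1+n)ZE=(P+n)ZE-\Box ZE$ and (4),
$$
|E|_{j,k}\lesssim qw^{-1}|E|_{j+2,k+1}+\mathcal R_{p,k}\qquad(j\le p).\tag{18}
$$
Insert (18) with $j=p-1$, and the second bound in (13), into (14). Absorbing the term $\eta b\,\mathcal R_{p,k}$, we find
$$
w\mathcal R_{p,k}\lesssim\tau^{-1/2}|E|_{p+1,k+1}+w^{-1}|\partial m|_{p+1,k+1}.\tag{19}
$$
By (17), $\|\mathcal R_{N+1,12}\|\lesssim\epsilon\tau^{-5/4}$. This is integrable, so (16) gives
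$$
\big\||E|_{N+2,12}\big\|\lesssim\epsilon.\tag{20}
$$

**Step 4: decay of $E$.** We have $|nE|_{p,k}\lesssim q^{-1}|E|_{p,k}+\mathcal R_{p,k}$. For the same range of $(p,k)$, (18) and (19) therefore give
$$
w|nE|_{p,k}\lesssim|E|_{p+2,k+1}+w^{-1}|\partial m|_{p+1,k+1}.\tag{21}
$$
By (17) and (20), $\big\|w|nE|_{N,11}\big\|\lesssim\epsilon$. Apply Lemma 2 to the components of $ZE$, for $Z$ of type $(N-2,9)$. We obtain
$$
w|E|_{N-2,9}\lesssim\big\||E|_{N+2,12}\big\|+\big\|w|nE|_{N,11}\big\|\lesssim\epsilon.\tag{22}
$$

**Step 5: decay of $\Delta m$.** By (17) and $H^2\subset L^\infty$, we have $|\partial m|_{N-3,9}\lesssim\epsilon\tau^{1/4}$. So (21) and (22) give $w|nE|_{N-4,8}\lesssim\epsilon\tau^{1/4}w^{-1}$. By (9) and (6),
$$
|\Box\partial\tilde m|_{N-5,8}\lesssim w^{-1}|E|_{N-3,9}\big(|E|_{N-3,9}+w|nE|_{N-4,8}\big)\lesssim\epsilon^2\tau^{1/4}w^{-3}.\tag{23}
$$
Split each $Z\partial\tilde m$ into a free wave and a solution with zero data. Lemma 3(i),(iii) gives $|\partial\tilde m|_{N-5,8}\lesssim\epsilon\tau^{-1/2}$. By (22), the same bound holds for $\partial m$. Finally, (13) gives
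$$
q|\Delta m|_{\rm lo}\lesssim|\partial m|_{N-5,8}+|E|_{\rm lo}\lesssim\epsilon\tau^{-1/2}.
$$
Together with (22), this proves $B\lesssim\epsilon$. $\blacksquare$

### 4.3. Conclusion

Fix $\eta$ and take $\epsilon_0\ll\eta$. By continuity, $B\lesssim\epsilon$ throughout the interval of existence. By (17), the $\mathcal X$ norm is bounded on bounded time intervals, so the solution is global. From (11), (12) and the bound on $B$,
$$
|n-\mu\psi|+|n_t|\lesssim\epsilon b,\qquad|E|_{\rm lo}\lesssim\epsilon qw^{-2}.\tag{24}
$$
With (3), these give the pointwise bounds in (a). The Sobolev bound for $E$ is contained in (20).

For the Sobolev bound on $n$, note that the energies of $\ell$ are conserved. For $\nu=\nabla^j\Delta m$ with $j\le N$, (13) and (17) give
$$
\frac d{dt}\|\partial\nu\|^2\lesssim\int|\Delta m|_{N+1,0}\,|\Box m|_{N+2,0}\,dx
\lesssim\tau^{-2}\big\|q|\Delta m|_{N+1,0}\big\|\,\big\||E|_{N+2,0}\big\|\lesssim\epsilon^2\tau^{-3/2}.
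$$
Hence $\|\partial n\|_{H^N}\lesssim\epsilon$.

Now approximate general data by $C_c^\infty$ data in the norm (2). The corresponding solutions are uniformly bounded in $C([0,T];\mathcal X)$ for each $T$, so they converge there by Gronwall's inequality. All the pointwise and $L^2$ bounds above pass to the limit. This proves (a).

## 5. Scattering

### Proof of (b)

Let $v=\nabla\tilde m$. By (23), $\|\Box v\|_{H^1}\lesssim\epsilon^2\tau^{-7/4}$. Duhamel's formula gives a free wave $v_+$ with $\|\partial(v-v_+)\|_{H^1}\lesssim\epsilon^2\tau^{-3/4}$.

Put $n_+=\ell+\operatorname{div}v_+$. Then
$$
n-n_+=\operatorname{div}\big(v-v_+-\tfrac14\nabla|E|^2\big).
$$
By (22), $\|\partial\nabla|E|^2\|_{H^1}\lesssim\epsilon^2\|w^{-2}\|\lesssim\epsilon^2\tau^{-1}$. This proves (b).

### The long-range term

**Lemma 5.** For $t\ge16$, we have $\|nE-\mu t^{-1}\Lambda E\|\lesssim\epsilon^2t^{-6/5}$.

*Proof.* By (24), $\|(n-\mu\psi)E\|\lesssim\epsilon^2t^{-1/2}\|w^{-2}\|\lesssim\epsilon^2t^{-3/2}$. Since $|\mu|\lesssim\epsilon$, it remains to show
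$$
\|t\psi E-\Lambda E\|\lesssim\epsilon t^{-1/5}.\tag{25}
$$

Let $\gamma(y)=(1-|y|^2)^{-1/2}$ for $|y|<1$, and let $V$ be the multiplier with symbol $\xi/\langle\xi\rangle$. Then $t\psi=\gamma(x/t)$ for $r\le t-1$, while $\Lambda=\gamma(V)$.

Take a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$
R=t^{1/10},\qquad\gamma_R=\gamma\,\chi(\gamma/R)\in C_c^\infty(\mathbb R^2).
$$
We compare $t\psi$, $\gamma_R(x/t)$, $\gamma_R(V)$ and $\Lambda$.

*Truncation in space.* On the support of $\gamma_R(x/t)$ we have $t-r\ge t/(8R^2)\ge1$. So $t\psi-\gamma_R(x/t)$ is bounded by $\gamma=\gamma(x/t)$ and supported in $\{\gamma\ge R,\ r\le t-1\}$.

This set has area at most $\pi t^2R^{-2}$. On it $q\le2t\gamma^{-2}$, so $\gamma|E|\lesssim\epsilon/(tR)$ by (24). Hence
$$
\|(t\psi-\gamma_R(x/t))E\|\lesssim\epsilon R^{-2}.
$$

*Truncation in frequency.* The symbol of $\Lambda-\gamma_R(V)$ is bounded by $R^{-2}\langle\xi\rangle^3$. Hence
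$$
\|(\Lambda-\gamma_R(V))E\|\lesssim\epsilon R^{-2}.
$$

*Exchange of $x/t$ and $V$.* Let $U=E+i\Lambda^{-1}E_t$, $f=e^{it\Lambda}U$ and $L=t\nabla+x\partial_t$. Using $\Lambda^2(xE)=x(PE-E_{tt})-2\nabla E$, we compute
$$
e^{-it\Lambda}(xf)=(x-tV)U=\Lambda^{-2}(xPE-LE_t-2\nabla E)+i\big(\Lambda^{-1}LE+[x,\Lambda^{-1}]E_t\big).
$$
The commutator is a bounded multiplier. So $\|\langle x\rangle f\|\lesssim\epsilon$ by (20) and the bound $\|w\,nE\|\lesssim\epsilon$ from Step 4.

For $\zeta\in\mathbb R^2$, the Fourier transform of $e^{it\Lambda}(e^{i\zeta\cdot x/t}U)$ is
$$
e^{it(\langle\xi\rangle-\langle\xi-\zeta/t\rangle)}\hat f(\xi-\zeta/t).
$$
The phase equals $\zeta\cdot\xi/\langle\xi\rangle+O(|\zeta|^2/t)$, uniformly in $\xi$. The translation changes $\hat f$ by $O(|\zeta|\,\|xf\|/t)$ in $L^2$. Thus
$$
\|(e^{i\zeta\cdot x/t}-e^{i\zeta\cdot V})U\|\lesssim\epsilon\langle\zeta\rangle^2/t .
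$$
Integrating against $\widehat{\gamma_R}(\zeta)$ gives
$$
\|(\gamma_R(x/t)-\gamma_R(V))U\|\lesssim\epsilon t^{-1}\|\gamma_R\|_{H^4}\lesssim\epsilon t^{-1}R^8 .
$$
Here we used $|\nabla^j\gamma_R|\lesssim\gamma^{1+2j}$ and $\int_{\gamma\le2R}\gamma^{18}\,dy\lesssim R^{16}$. Since $\gamma_R$ is real and even, both operators preserve real functions. The same bound therefore holds for $E=\operatorname{Re}U$.

As $R^{-2}=R^8/t=t^{-1/5}$, the three estimates give (25). $\blacksquare$

### Proof of (c)

Let $A=\Lambda+\frac\mu{2t}$ and $W=(\partial_t-iA)E$. Then
$$
(\partial_t+iA)W=-\Big(nE-\frac\mu t\Lambda E\Big)+\frac{\mu^2+2i\mu}{4t^2}E .
$$
By Lemma 5,
$$
\big\|\partial_t\big(t^{i\mu/2}e^{it\Lambda}W\big)\big\|\lesssim\epsilon^2t^{-6/5}.
$$
So $t^{i\mu/2}e^{it\Lambda}W$ converges in $L^2$ to some $f_+$, with error $O(\epsilon^2t^{-1/5})$. Since $\|W-(\partial_t-i\Lambda)E\|\lesssim\epsilon^2/t$, the asymptotic formula in (c) follows.

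It remains to estimate $\|f_+\|$. Since $(P+n)E=0$, (16) gives $\int_0^\infty\!\int h|E|^2\,dx\,dt\lesssim e_0$. Integrate (15), using $|n_t|\lesssim\epsilon h$ and $|n|\lesssim\epsilon$. Uniformly in $t$,
$$
\|(\partial_t-i\Lambda)E\|^2=\|E_t\|^2+\|\Lambda E\|^2=(1+O(\epsilon))e_0 .
$$
Hence $\|f_+\|^2=(1+O(\epsilon))e_0$.

Linear scattering of $E$ in $H^1\times L^2$ means that $e^{it\Lambda}(\partial_t-i\Lambda)E$ converges in $L^2$. This function equals $t^{-i\mu/2}f_+ +o(1)$, so it converges exactly when $\mu=0$ or $f_+=0$. The second case occurs only if $e_0=0$, that is, $E\equiv0$. The theorem is proved. $\blacksquare$

**Remark (the phase in [6]).** In [6] modified scattering is stated with the phase
$$
\Theta(t,\xi)=c\,\langle\xi\rangle^{-1}\int_1^t\phi_L(s,s\xi/\langle\xi\rangle)\,ds .
$$
Here $\phi$ is the free wave with data $(n_0,n_1)$, and $\phi_L(s)$ is its convolution with a Schwartz kernel of mass one and width $\langle s\rangle^{3/4}$.

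For fixed $\xi$, Lemma 3(i) gives $\phi=\mu\psi+O_\xi(s^{-3/2})$ on a ball of radius $c_\xi s$ about $s\xi/\langle\xi\rangle$. On that ball $\partial\psi=O_\xi(s^{-2})$. So the integrand equals $\mu\langle\xi\rangle/s+O_\xi(s^{-5/4})$, and $\Theta-c\mu\log t$ converges for every $\xi$. In particular $|\Theta|\to\infty$ when $\mu\ne0$.

By dominated convergence, (c) gives the formulation of [6] with $c=\frac12$. The constant printed there is $2\pi^2$. The ratio is the factor $(2\pi)^{-2}$ in $\widehat{uv}=(2\pi)^{-2}\hat u*\hat v$, which is omitted in their profile equation.
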